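\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{What contracts the diagonal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

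\begin{document}

\begin{abstract}
For a normal complete variety $X$ in any characteristic and any $r\ge2$, we determine when the small diagonal of $X^r$ can be contracted to a point. We prove that if it can be contracted inside some Zariski neighbourhood, then it is contracted by a birational morphism from $X^r$ to a projective variety. This is decided by the Albanese morphism, and also by the cohomology ring of $X$. Chen and Gounelas treated the case of $r=2$, smooth complex $X$ and projective targets. We also answer their question on factoring contractions through the difference map, and show that the criterion holds for K\"ahler targets and fails for algebraic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete variety $X$ of dimension $n\ge1$ over an algebraically closed field $k$, and an integer $r\ge2$. This paper concerns the following problem.

\begin{Question}
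Let $\Delta=\{(x,\dots,x)\}\subset X^r$ be the small diagonal. For which $X$ and $r$ can a birational morphism send $\Delta$ to a point, and which morphisms do so?
\end{Question}

The answer could depend on the targets allowed, so we name the two extreme cases among varieties.

\begin{Definition}
We call $\Delta$ \textit{contractible} if it is sent to a point by a birational morphism from $X^r$ to a projective variety. We call it \textit{locally contractible} if it is sent to a point by a generically finite morphism $U\to Y$, where $U\subset X^r$ is a Zariski open neighbourhood of $\Delta$ and $Y$ is any variety.
\end{Definition}

\begin{Remark}
Regular functions are constant on $\Delta$. Local contractibility therefore means that some Zariski neighbourhood of $\Delta$ carries $rn$ algebraically independent regular functions.
\end{Remark}

It is classical that the diagonal of a smooth curve is contractible exactly in genus at least two. Lehmann and Ottem \cite[\S5.3]{LO} related the diagonal to the Albanese variety in higher dimension. Chen and Gounelas \cite[Theorem 1.4]{CG} then characterised contractibility for $r=2$ and $X$ smooth and projective over $\CC$. For $r\ge3$ they showed that the partial diagonals cannot all be contracted to points \cite[Theorem 1.9]{CG}; the complement of these diagonals is studied further in \cite{CGO}.

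To state our results, let $\alpha\colon X\to A$ be the Albanese morphism, that is, the universal \emph{morphism} to an abelian variety \cite{Serre}. For an abelian subvariety $B\subset A$, let $\alpha_B\colon X\to A/B$ be the induced map. The \textit{difference map} is
\[
\lambda\colon X^r\to A^{r-1},\qquad (x_1,\dots,x_r)\mapsto\bigl(\alpha(x_i)-\alpha(x_r)\bigr)_{i<r}.
\]
We write its Stein factorisation as
\[
X^r\xrightarrow{\ \lambda_\St\ }Z\longrightarrow A^{r-1}.
\]
The variety $Z$ is projective, and $\lambda_\St(\Delta)$ is a point $z\in Z$.

\begin{Theorem}\label{thm:main}
Let $X$ be a normal complete variety of dimension $n$ over $k$ and let $r\ge2$. The following conditions are equivalent.
\begin{enumerate}
\item[(A)] The small diagonal $\Delta\subset X^r$ is contractible.
\item[(A$'$)] The small diagonal $\Delta\subset X^r$ is locally contractible.
\item[(B)] $\dim\lambda(X^r)=rn$.
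\item[(C)] Every abelian subvariety $B\subset A$, including $B=0$, satisfies
\[
(r-1)\dim B\ \ge\ r\bigl(n-\dim\alpha_B(X)\bigr).
\]
\item[(D)] Some product of $2rn$ classes of the form $p_i^*\xi-p_j^*\xi$, with $\xi\in H^1(X,\QQ_\ell)$, is nonzero in $H^{2rn}(X^r,\QQ_\ell)$.
\end{enumerate}
Conditions \textup{(A)}, \textup{(B)} and \textup{(C)} are equivalent even if $X$ is not normal.
\end{Theorem}

\begin{Remark}
For $r=2$ and $X$ smooth and projective over $\CC$, the equivalence of (A), (B) and (C) is the theorem of Chen and Gounelas. Their proof starts from an ample divisor on the target, so it does not apply to (A$'$), or to complete targets which are not projective. Their fourth condition concerns $1$-forms and relies on generic smoothness; our (D) replaces it in all characteristics. Normality is needed for (A$'$)$\Rightarrow$(A), by Example~\ref{ex:nodal}.
\end{Remark}

Condition (C) for $B=0$ says that $X$ has maximal Albanese dimension, and for $B=A$ it bounds $\dim A$ from below. If it holds for some $r$, it holds for $r=n+1$, and this value is optimal (Section~\ref{sec:higher}). Condition (D) has the following consequence.

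\begin{Corollary}\label{cor:top}
For normal complete $X$ over $\CC$, contractibility of $\Delta\subset X^r$ depends only on the graded ring $H^*(X,\QQ)$. In a smooth proper family of varieties over a connected noetherian base, possibly of mixed characteristic, it holds for all geometric fibres or for none.
\end{Corollary}

The idea is already visible when $X$ is smooth and projective, $r=2$ and $A=0$. Let $D$ be the divisor of poles of a function which is regular near $\Delta$. Then $D\sim p_1^*D_1+p_2^*D_2$, and $D_1+D_2\sim0$ because $D$ misses $\Delta$. If $\sigma$ exchanges the factors, the effective divisor $D+\sigma^*D$ is thus linearly trivial, and the function is constant. Symmetrising in this way is an idea from \cite[Proposition 3.3]{CG}. In general we show that the symmetrised divisor has degree zero on every curve contracted by $\lambda$. For singular $X$ this is done on an alteration and then descended.

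There is an equally explicit criterion for contractions to a variety of positive dimension. It extends \cite[Theorem 1.6]{CG}.

\begin{Theorem}\label{thm:partial}
Let $X$ be normal and complete. A birational morphism $f$ from $X^r$ to a projective variety with $\dim f(\Delta)=m$ exists if and only if there is a surjective morphism $\pi\colon X\to W$ to a projective variety of dimension $m$ such that
\begin{equation}\label{eq:partial}
(r-1)\dim B\ \ge\ r\bigl(n-\dim(\pi,\alpha_B)(X)\bigr)
\end{equation}
for every abelian subvariety $B\subset A$.
\end{Theorem}

Chen and Gounelas asked whether every generically finite map contracting the diagonal to a point factors through $\lambda_\St$ \cite[Question 1.7]{CG}. They confirmed this when $\lambda_\St$ is an isomorphism off the diagonal. The next theorem answers the question, and is the main step towards Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:factor}
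Let $X$ be a complete variety.
\begin{enumerate}
\item Every morphism from $X^r$ to a projective variety which is constant on $\Delta$ factors through $\lambda_\St$.
\item If $X$ is normal, the ring of rational functions on $X^r$ regular along $\Delta$ is $\lambda_\St^*\OO_{Z,z}$. Consequently, any morphism from a Zariski neighbourhood of $\Delta$ to a variety which is constant on $\Delta$ factors through $\lambda_\St$ near $\Delta$.
\item There are a smooth projective complex surface $X$ and a birational projective morphism from $X\times X$ to a normal complete variety which is constant on $\Delta$ and does not factor through $\lambda_\St$.
\end{enumerate}
\end{Theorem}

Finally, one may ask for a criterion with no restriction on the target at all. Over $\CC$, call $\Delta$ \textit{analytically contractible} if it is sent to a point by a bimeromorphic holomorphic map from $X^r$ onto a reduced compact complex space. Such a space is Moishezon, hence an algebraic space \cite[Theorem 7.3]{Artin}. We say that $\Omega^1_X$ is \textit{big} if $\OO_{\PP(\Omega_X^1)}(1)$ is big.

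\begin{Theorem}\label{thm:analytic}
Let $X$ be a smooth projective complex variety.
\begin{enumerate}
\item Every holomorphic map from $X^r$ to a K\"ahler space which is constant on $\Delta$ factors through $\lambda_\St$. If such a map is generically finite, then $\Delta$ is contractible.
\item If $\Delta\subset X\times X$ is analytically contractible, then $\Omega^1_X$ is big.
\item For surfaces and $r=2$, analytic contractibility does not imply contractibility, is not determined by $H^*(X,\QQ)$, and is not invariant under finite \'etale covers. Moreover, there are surfaces with $\Omega^1_X$ big for which every holomorphic function on a connected Euclidean neighbourhood of $\Delta$ is constant.
\end{enumerate}
\end{Theorem}

Thus Theorem~\ref{thm:main} is false for algebraic spaces. It cannot be repaired by a condition on the rational cohomology ring, or by a positivity property of $\Omega^1_X$ which is insensitive to \'etale covers. We do not know a necessary and sufficient condition for analytic contractibility.

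\medskip
\textbf{Notation:} Varieties are integral, separated and of finite type over $k$, and points are closed. ``Generically finite'' means generically finite onto the image. The maps $p_i\colon X^r\to X$ are the projections and $\delta\colon X\to X^r$ is the diagonal embedding. The prime $\ell$ is invertible in $k$, and we suppress Tate twists.

\section{Examples}

We begin with the computation of $\dim\lambda(X^r)$, which makes the criterion easy to apply. Over $\CC$ the next theorem is due to Debarre \cite[Th\'eor\`eme VIII.2.2]{DebTores}. The known arguments with tangent spaces fail in positive characteristic. There, Debarre and Moonen \cite{DM} used perverse sheaves to compute the dimension of a sum when the abelian variety is simple, or when all summands but one are geometrically non-degenerate. We give a direct proof which works in every characteristic.

\begin{Theorem}\label{thm:sum}
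Let $V_1,\dots,V_e$ be closed subvarieties of an abelian variety $Q$ over $k$. If $S=V_1+\dots+V_e$ has finite stabiliser, then $\dim S=\sum\dim V_i$.
\end{Theorem}

\begin{proof}
The stabiliser of a partial sum is contained in that of $S$, so by induction we may assume $S=V+W$. Suppose that $m=\dim S<\dim V+\dim W$, and, with $S$ and $W$ fixed, choose such a $V$ of minimal dimension. Every fibre $V\cap(c-W)$ of $V\times W\to S$ has positive dimension, so it meets a given hyperplane section of $V$. Some component $V'$ of that section therefore satisfies $V'+W=S$. By minimality, $M=V\times W$ has dimension $m+1$.

Let $H\in H^2(Q,\QQ_\ell)$ be a very ample class and let $\mu\colon Q\times Q\to Q$ be the addition. Write
\[
\mu^*H^{m+1}=\sum_j\theta_j,\qquad \theta_j\in H^{2m+2-j}(Q)\otimes H^j(Q).
\]
Multiplication by $t\in\ZZ$ acts on $H^j(Q)$ as $t^j$. For any morphisms $a,b\colon M\to Q$ we thus have
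\begin{equation}\label{eq:expand}
\int_M(a+tb)^*H^{m+1}=\sum_jt^j\int_M(a,b)^*\theta_j.
\end{equation}
Let $v,w\colon M\to Q$ be the projections to $V$ and $W$, and put $s=v+w$. For $(a,b)=(w,v)$ only $j=2\dim V$ contributes, so
\[
\int_M(w+tv)^*H^{m+1}=t^{2\dim V}\int_Ms^*H^{m+1}=0
\]
for all $t$, since $\dim s(M)=m$. As $s+tv=w+(t+1)v$, the polynomial \eqref{eq:expand} also vanishes identically for $(a,b)=(s,v)$. Its coefficient of $t^2$ gives
\begin{equation}\label{eq:theta}
\int_M(s,v)^*\theta_2=0.
\end{equation}

The pullbacks under $s$ of $m$ general hyperplanes cut out a nonzero effective $1$-cycle on $M$ representing $s^*H^m$. It is supported on fibres of $s$, on which $v$ is injective. Hence its pushforward $F$ under $v$ is nonzero and effective. Put $d=\int_SH^m>0$. Since $H^{2m}(S)$ is one-dimensional, every $\gamma\in H^{2m}(Q)$ restricts to $d^{-1}(\int_S\gamma)H^m$ on $S$. Therefore
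\[
d\int_Ms^*\gamma\cdot v^*\varepsilon=\int_S\gamma\cdot\int_F\varepsilon
\qquad\text{for all }\varepsilon\in H^2(Q).
\]
Applying this to the terms of $\theta_2$ and using \eqref{eq:theta}, we find
\[
\int_{S\times F}\mu^*H^{m+1}=\int_{S\times F}\theta_2=0.
\]
Each component $F_0$ of $F$ contributes a non-negative integer to the left side, and this integer is positive if $\dim(S+F_0)=m+1$. So $\dim(S+F_0)=m$, and $S+c=S+F_0$ for all $c\in F_0$. The infinite set $F_0-F_0$ then stabilises $S$, a contradiction.
\end{proof}

The following formula extends \cite[Lemma 2.4]{CG} to all $r$.

\begin{Lemma}\label{lem:dim}
Let $V\subset A$ be a closed subvariety, and let $V_B$ denote its image in $A/B$. Let $S$ be the image of $V^r$ in the quotient $Q\cong A^{r-1}$ of $A^r$ by its small diagonal. Then
\[
\dim S=\min_B\,\bigl((r-1)\dim B+r\dim V_B\bigr),
\]
where $B$ runs over the abelian subvarieties of $A$.
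\end{Lemma}

\begin{proof}
For any $B$, the map $S\to(A/B)^{r-1}$ has image of dimension at most $r\dim V_B$ and fibres of dimension at most $(r-1)\dim B$. This proves the inequality $\le$.

Let $\iota_i\colon A\to Q$ be induced by the inclusion of the $i$-th factor, so that $S=\sum\iota_i(V)$. Let $K$ be the largest abelian subvariety of $Q$ stabilising $S$. Permutations of the factors preserve $S$, hence $K$. The reduced identity component $B$ of $\iota_i^{-1}(K)$ is therefore independent of $i$. Since $K\supset\sum\iota_i(B)$, we have $\dim K\ge(r-1)\dim B$. In $Q/K$ the image of $S$ has finite stabiliser, and the image of each $\iota_i(V)$ has dimension $\dim V_B$. Theorem~\ref{thm:sum} gives $\dim S-\dim K=r\dim V_B$, which proves the inequality $\ge$.
\end{proof}

The examples below use Theorem~\ref{thm:main} and Theorem~\ref{thm:analytic}(2), whose proofs do not depend on them.

\subsection{Curves}
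For a smooth curve of genus $g$, condition (C) amounts to $(r-1)g\ge r$, that is, to $g\ge2$. For singular curves the two notions of contractibility can differ.

\begin{Example}\label{ex:nodal}
Let $C$ be a smooth complex curve of genus at least $2$ with simple Jacobian $J$. Choose $p,q\in C$ with $p-q$ not torsion, let $X$ be the nodal curve obtained by identifying them, and take $r=2$. A homomorphism on $J$ which kills $p-q$ is zero. So $A=0$ and $\Delta$ is not contractible.

It is, however, locally contractible. Let $\rho\colon C\times C\to Z_C$ be a birational morphism to a projective surface contracting $\Delta_C$. The preimage of $\Delta$ in $C\times C$ is $\Delta_C\cup\{(p,q),(q,p)\}$. Its image under $\rho$ is finite, so it lies in an affine open set $W\subset Z_C$. Let $I\subset\OO(W)$ be the nonzero ideal of functions vanishing on the image of $(\{p,q\}\times C)\cup(C\times\{p,q\})$. Elements of $I$ pull back to sections of $\OO_C(-p-q)\boxtimes\OO_C(-p-q)$, whose direct image is contained in $\OO_{X\times X}$. They are therefore regular along $\Delta$, and their ratios generate the function field.
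\end{Example}

\subsection{Surfaces}
Here $k=\CC$ and $r=2$. The first example proves Theorem~\ref{thm:factor}(3), and the other three prove Theorem~\ref{thm:analytic}(3).

\begin{Example}\label{ex:nonproj}
Let $A$ be an abelian variety of dimension $9$ and let $a\in A$ have order $2$. Let $C\subset A$ be the preimage of a general complete intersection curve of very ample divisors in $A/\langle a\rangle$. It is smooth and connected of genus at least $2$, so its stabiliser $\Sigma\ni a$ is finite. Choose $L$ so ample that $I_C\otimes L$ is globally generated and any four distinct points of $A\setminus C$ impose independent conditions on its sections.

Let $X\supset C$ be cut out by seven general sections. The successive intersections are smooth off $C$ by Bertini's theorem. They are smooth along $C$, since seven general members of a space of sections generating the rank $8$ bundle $(I_C/I_C^2)\otimes L$ on a curve are everywhere independent. By the Lefschetz theorem, $X$ is a connected surface with Albanese variety $A$.

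Suppose that $X$ contains an irreducible curve $E$ and its translate $E+b$, with $b\ne0$. If neither is $C$, then $X\setminus C$ contains four distinct points $x_1,x_2,x_1+b,x_2+b$. Such quadruples depend on $27$ parameters and impose $28$ conditions on the seven sections, so this does not happen for general $X$. If exactly one of the curves is $C$, then $X\setminus C$ contains two distinct points on one translate of $C$. Such pairs depend on at most $11$ parameters and impose $14$ conditions, so this is excluded too. Hence $E=C$ and $b\in\Sigma$.

It follows that $\lambda_\St$ contracts $\Delta$ and the curves
\[
C_b=\{(x+b,x):x\in C\},\qquad 0\neq b\in\Sigma,
\]
to distinct points $z$ and $z_b$, and is an isomorphism elsewhere. Glue $X^2\setminus\Delta$ and $Z\setminus\{z_b\}_b$ along their common open subset $X^2\setminus(\Delta\cup\bigcup C_b)$. The result $Y$ maps to $Z$, and this map is proper over both $Z\setminus\{z\}$ and $Z\setminus\{z_b\}_b$. So $Y$ is a normal complete variety. The natural birational morphism $X^2\to Y$ is projective, since $X^2$ is. It contracts $\Delta$ but not $C_a$, so it does not factor through $\lambda_\St$.
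\end{Example}

\begin{Example}\label{ex:fake}
Let $X$ be a fake projective plane \cite{MumFake}. As $X$ is a compact ball quotient, the conormal bundle $\Omega^1_X$ of $\Delta$ is ample. A compact connected submanifold with ample conormal bundle can be blown down to a point \cite[\S3]{Grauert}, so $\Delta$ is analytically contractible. It is not contractible, since $A=0$; compare \cite[Remark 2.10]{CG}. The plane $\PP^2$ has the same rational cohomology ring, and its diagonal is not analytically contractible by Theorem~\ref{thm:analytic}(2).
\end{Example}

\begin{Example}\label{ex:beauville}
Let $X=(C_1\times C_2)/G$ be a Beauville surface \cite[Exercise X.13(4)]{Beauville}. Thus the curves $C_i$ have genus at least $2$, the finite group $G$ acts faithfully on each with quotient $\PP^1$, and it acts freely on the product. The diagonal of the \'etale cover $C_1\times C_2$ is contractible. We claim that every holomorphic map $X\times X\to Y$ which is constant on $\Delta$ is constant.

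Put $S_i=C_i\times C_i$, and let $F\colon S_1\times S_2\to Y$ be the induced map. It is invariant under $G\times G$ and constant on $\Delta_{C_1}\times\Delta_{C_2}$. By the rigidity lemma it is constant on $\Delta_{C_1}\times\{t\}$ for every $t\in S_2$. By invariance, each $F(\cdot,t)$ is then constant on the graph of every $g\in G$. The union of these graphs is the preimage of the diagonal under the finite map $S_1\to\PP^1\times\PP^1$. It is ample, hence connected, and so it is sent to one point $y$. The preimages of nearby curves of bidegree $(1,1)$ are connected, meet this union, and map into a Stein neighbourhood of $y$. They are therefore also sent to $y$. As they cover an open set, $F(\cdot,t)$ is constant. Exchanging the roles of $C_1$ and $C_2$ proves the claim.
\end{Example}

The last example uses the natural foliations on a quotient of the bidisc. These are used in \cite{DR} to force jet differentials to vanish.

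\begin{Example}\label{ex:hilbert}
Fix a real quadratic field $K$, and let $\Gamma\subset\mathrm{SL}_2(\OO_K)$ be the principal congruence subgroup of level $N\gg0$. Let $X$ be the compactification of $\mathbb H^2/\Gamma$ given by Hirzebruch's resolution of the cusps. The Chern numbers $c_1^2$ and $c_2$ of $X$ differ from $2\,\mathrm{vol}$ and $\mathrm{vol}$ by the contributions of the cusps \cite[\S IV.2]{vdG}, which are $O(\mathrm{vol}/N^2)$. So $X$ is of general type with $c_1^2>c_2$, and this implies that $\Omega^1_X$ is big \cite{Bogomolov}.

Let $g$ be holomorphic on a connected neighbourhood of $\Delta$. After subtracting a constant, it vanishes on $\Delta$. It lifts to a $\Gamma$-invariant function $g(z_1,z_2,w_1,w_2)$ near the diagonal of $\mathbb H^2\times\mathbb H^2$. Expand $g(z_1,z_2,w_1,z_2)$ in powers of $w_1-z_1$. A first nonzero coefficient, in degree $e\ge1$, would be a Hilbert modular form of weight $(2e,0)$. All such forms vanish \cite[\S I.6]{vdG}, so $g(z_1,z_2,w_1,z_2)=0$ for $w_1$ near $z_1$.

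At a double point of a cusp cycle there are coordinates $u,v$ with
\[
2\pi i\,z_2=a\log u+b\log v,
\]
where $a,b$ are the images of a $\QQ$-basis of $K$ under a real embedding \cite[Chapter II]{vdG}. In these coordinates $g(u,v,ue^{bt},ve^{-at})=0$ for all small $u,v,t$. If $c_{ijlm}$ are the Taylor coefficients of $g$ at the origin, this reads
\[
\sum c_{ijlm}\,u^{i+l}v^{j+m}e^{(lb-ma)t}=0.
\]
Each monomial in $u,v$ occurs with finitely many pairs $(l,m)$, and the exponents $lb-ma$ are distinct because $a/b$ is irrational. Hence all $c_{ijlm}$ vanish, and $g=0$.
\end{Example}

\subsection{Higher dimension}\label{sec:higher}
In Diophantine geometry $\lambda$ is called the Faltings--Zhang map. For subvarieties with finite stabiliser, its generic finiteness for large $r$ is a standard tool there \cite{Zhang,Gao}. Condition (C) determines exactly which $r$ work.

\begin{Proposition}
For a complete variety $X$ of dimension $n$, the following conditions are equivalent.
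\begin{enumerate}
\item $\Delta\subset X^r$ is contractible for some $r\ge2$.
\item $\Delta\subset X^r$ is contractible for all $r\ge n+1$.
\item $\alpha$ is generically finite and $\alpha(X)$ has finite stabiliser.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $f_B=n-\dim\alpha_B(X)$, so that (C) reads $f_B\le(1-1/r)\dim B$. Statement (3) says that $f_0=0$ and that $f_B<\dim B$ for all $B\ne0$. Hence (1) implies (3). If (3) holds and $B\neq 0$, then $f_B\le n$ gives $(n+1)f_B\le n(f_B+1)\le n\dim B$. So (3) implies (2), which implies (1).
\end{proof}

The bound is optimal. For a smooth ample divisor of dimension $n\ge2$ in a complex abelian variety, (3) holds and $\dim A=n+1$, while (C) for $B=A$ requires $r\ge n+1$.

\section{Proofs of the theorems}

We start with two lemmas. Throughout this section $C$ denotes a smooth projective curve.

\begin{Lemma}\label{lem:alb}
Let $\beta\colon X\to P$ be a morphism to a commutative group scheme locally of finite type over $k$, and let $u,v\colon C\to X$ be morphisms. If $\alpha u-\alpha v$ is constant, then so is $\beta u-\beta v$.
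\end{Lemma}

\begin{proof}
The sums of copies of $\beta(X)-\beta(X)$ form an increasing chain of complete subvarieties of the identity component of $P$. The chain stabilises at an abelian variety $P'$. A translate of $\beta$ maps $X$ into $P'$, so up to translation $\beta$ is the composite of $\alpha$ and a homomorphism $A\to P'$.
\end{proof}

Let $L$ be a line bundle on $X^r$. Singling out the $i$-th factor, write $X^r=X\times T$ with $T=X^{r-1}$. The Picard scheme $\Pic(T)$ exists and is locally of finite type, since $T$ is proper \cite{Murre}. So $L$ defines morphisms
\[
\beta_i\colon X\to\Pic(T),\qquad x\mapsto L|_{\{x\}\times T}.
\]

\begin{Lemma}\label{lem:exchange}
Let $u_1,\dots,u_r\colon C\to X$ be morphisms such that $\beta_iu_a-\beta_iu_b$ is constant for all $i,a,b$. Then, reading indices modulo $r$,
\begin{equation}\label{eq:exchange}
\sum_{j=1}^r\deg\,(u_{1+j},\dots,u_{r+j})^*L=\sum_{j=1}^r\deg u_j^*\delta^*L.
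\end{equation}
\end{Lemma}

\begin{proof}
Fix $i$ and $a$. By hypothesis, the line bundle
\[
(u_a\times\mathrm{id}_T)^*L\otimes(u_1\times\mathrm{id}_T)^*L^{-1}
\]
on $C\times T$ has the same restriction $N$ to all fibres $\{c\}\times T$. Since $X$ is connected, $N$ is numerically trivial. By the seesaw theorem \cite[\S5]{MumAV} the bundle has the form $M\boxtimes N$; put $d_i(a)=\deg M$. Restricting to the graph of any $w\colon C\to T$ gives
\[
\deg\,(u_a,w)^*L-\deg\,(u_1,w)^*L=d_i(a).
\]
Changing one entry at a time, we obtain for every map $\tau$ from $\{1,\dots,r\}$ to itself
\begin{equation}\label{eq:additive}
\deg\,(u_{\tau(1)},\dots,u_{\tau(r)})^*L=c+\sum_id_i(\tau(i)),
\end{equation}
where $c=\deg u_1^*\delta^*L$. Both sides of \eqref{eq:exchange} therefore equal $rc+\sum_{i,a}d_i(a)$.
\end{proof}

For smooth complex $X$ and $r=2$, the next proposition can also be extracted from the computation in \cite[Proposition 3.3]{CG}.

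\begin{Proposition}\label{prop:rigid}
Let $X$ be complete, let $f\colon X^r\to Y$ be a morphism to a projective variety, and put $\varphi=f\delta$. Then $f$ factors through the Stein factorisation of $(\varphi^r,\lambda)\colon X^r\to Y^r\times A^{r-1}$.
\end{Proposition}

\begin{proof}
Let $L$ be the pullback of an ample line bundle on $Y$. Let $u=(u_1,\dots,u_r)\colon C\to X^r$ be the normalisation of a curve contracted by $(\varphi^r,\lambda)$. All $\alpha u_a-\alpha u_b$ are constant, so \eqref{eq:exchange} holds by Lemmas~\ref{lem:alb} and~\ref{lem:exchange}. Its right side is zero because each $\varphi u_j$ is constant. The terms on the left are non-negative, so $\deg u^*L=0$ and $fu$ is constant.

Any two points of a connected proper $k$-scheme are joined by a chain of curves. Thus $f$ is constant on the fibres of the Stein factorisation, and it factors through it by the rigidity lemma \cite[Lemma 1.15(b)]{DebHD}.
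\end{proof}

\begin{Proposition}\label{prop:local}
Let $X$ be normal and complete. Every rational function $h$ on $X^r$ which is regular along $\Delta$ belongs to $\lambda_\St^*\OO_{Z,z}$.
\end{Proposition}

\begin{proof}
We may assume $h\ne0$. Let $U\supset\Delta$ be its domain of definition. By \cite[Theorem 4.1]{dJ} there is a surjective generically finite morphism $\nu\colon X'\to X$ with $X'$ smooth and projective. Let $h'$ be the pullback of $h$ to $(X')^r$ and let $D$ be its divisor of poles. Then $D$ misses the preimage of $U$. Put $T=(X')^{r-1}$, and let $\beta_i\colon X'\to\Pic(T)$ be the morphisms attached to $\OO(D)$.

\smallskip
\textit{Step 1. If $u,v\colon C\to X'$ are such that $\alpha\nu u-\alpha\nu v$ is constant, then $\beta_iu-\beta_iv$ is constant.}

Fix $i$ and write $\beta=\beta_i$. For $x\in X$, the open set
\[
T_x=\{t\in T:(x,\nu^{r-1}(t))\in U\}
\]
is nonempty, because $\Delta\subset U$. For $x'\in\nu^{-1}(x)$, the restriction $D_{x'}$ of $D$ to $\{x'\}\times T$ is therefore an effective divisor supported in $T\setminus T_x$. Its degree with respect to a fixed polarisation does not depend on $x'$. There are only finitely many effective divisors of that degree supported in $T\setminus T_x$. So $\beta$ takes finitely many values on \emph{every} fibre of $\nu$.

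The divisors of zeros and poles of $h'$ meet in codimension at least two. For $x'$ in a dense open subset of $X'$, they thus restrict to divisors on $\{x'\}\times T$ without common components. For these $x'$, the divisor $D_{x'}$ is the divisor of poles of $t\mapsto h(\nu(x'),\nu^{r-1}(t))$, and so depends only on $\nu(x')$. Since $\nu$ is generically finite, this open subset contains a general fibre of $\nu$. So $\beta$ is constant on a \emph{general} fibre.

Let $\Gamma\subset X\times\Pic(T)$ be the image of $(\nu,\beta)$, a complete variety. We have shown that $\Gamma\to X$ is finite and generically injective, so $k(\Gamma)/k(X)$ is purely inseparable. In characteristic zero, normality of $X$ gives $\Gamma\cong X$. Then $\beta$ factors through $\nu$, and Lemma~\ref{lem:alb} applies.

In characteristic $p$, choose a power $q$ of $p$ with $k(\Gamma)^q\subset k(X)$. Normality gives $\OO_\Gamma^q\subset\OO_X$, so the relative Frobenius $\Gamma\to\Gamma^{(q)}$ factors through $X$. Hence $\mathrm{Fr}\circ\beta$ factors through $\nu$, where $\mathrm{Fr}\colon\Pic(T)\to\Pic(T)^{(q)}$ is the relative Frobenius. This is a homomorphism which is injective on points, so Lemma~\ref{lem:alb} again gives the claim.

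\smallskip
\textit{Step 2. Let $G=\sum\sigma^*D$, the sum over the $r$ cyclic permutations of the factors, and let $\psi=\lambda\circ\nu^r$. If a connected closed subset of $(X')^r$ is contracted by $\psi$ and meets $\supp G$, then it is contained in $\supp G$.}

Let $E$ be an irreducible curve contracted by $\psi$. By Step~1, Lemma~\ref{lem:exchange} applies to $X'$, the bundle $\OO(D)$ and the normalisation of $E$. The left side of \eqref{eq:exchange} is $G\cdot E$. The right side is zero, since $D$ misses the small diagonal of $(X')^r$. So $E$ is either contained in $\supp G$ or disjoint from it. The claim follows by joining points with chains of curves.

\smallskip
\textit{Step 3. The closed set $P=\nu^r(\supp G)$ is a union of fibres of $\lambda_\St$.}

It suffices to show that an irreducible curve $E\subset X^r$ which is contracted by $\lambda$ and meets $P$ lies in $P$. Choose $y\in\supp G$ with $\nu^r(y)\in E$. Let $(X')^r\to S\to X^r$ be the Stein factorisation of $\nu^r$. The variety $S$ is finite over the normal variety $X^r$. By going-down, some irreducible curve in $S$ passes through the image of $y$ and maps onto $E$. Its preimage in $(X')^r$ is connected, contains $y$ and is contracted by $\psi$. By Step~2 this preimage lies in $\supp G$, so $E\subset P$.

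\smallskip
The set $(\nu^r)^{-1}(\Delta)$ is invariant under permutations and misses $D$, so $P$ misses $\Delta$. By Step~3, $X^r\setminus P=\lambda_\St^{-1}(W)$ for an open neighbourhood $W$ of $z$. The function $h'$ is regular on the preimage of $X^r\setminus P$ under the proper map $\nu^r$. Hence $h$ is integral over the local rings of $X^r\setminus P$, and is regular there by normality. As $(\lambda_\St)_*\OO_{X^r}=\OO_Z$, it is the pullback of a regular function on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Part (1) is Proposition~\ref{prop:rigid} with $\varphi$ constant. The first assertion of (2) follows from Proposition~\ref{prop:local}, the reverse inclusion being clear. For the second, let $f\colon U\to Y$ be constant on $\Delta$, and let $\Spec R$ be an affine neighbourhood of $f(\Delta)$. Pullback by $f$ gives a homomorphism $R\to\OO_{Z,z}$. Since $R$ is finitely generated, it defines a morphism $g$ from a neighbourhood of $z$ to $Y$, with $f=g\lambda_\St$ near $\Delta$. Part (3) is Example~\ref{ex:nonproj}.
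\end{proof}

\begin{proof}[Proof of \textup{(A)} $\Leftrightarrow$ \textup{(A$'$)} $\Leftrightarrow$ \textup{(B)} in Theorem~\ref{thm:main}]
If (B) holds, then $\lambda_\St$ is a birational morphism to the projective variety $Z$, so (A) holds. Conversely, (A) and Theorem~\ref{thm:factor}(1) give $\dim Z\ge rn$, which is (B). Neither implication uses normality. Clearly (A) implies (A$'$). For normal $X$, condition (A$'$) and Theorem~\ref{thm:factor}(2) again give $\dim Z\ge rn$.
\end{proof}

\begin{proof}[Proof of \textup{(B)} $\Leftrightarrow$ \textup{(C)}]
By Lemma~\ref{lem:dim} with $V=\alpha(X)$, for any complete $X$ we have
\[
\dim\lambda(X^r)=\min_B\,\bigl((r-1)\dim B+r\dim\alpha_B(X)\bigr).
\]
This number is at most $rn$, and (C) says that it is at least $rn$.
\end{proof}

\begin{proof}[Proof of \textup{(B)} $\Leftrightarrow$ \textup{(D)}]
Since $X$ is normal and complete, $\Pic^0(X)_{\mathrm{red}}$ is an abelian variety, and $\alpha^*$ identifies the dual of $A$ with it \cite[Th\'eor\`emes 2.1 and 3.3]{FGA}. The Kummer sequence then shows that $\alpha^*$ is an isomorphism on $H^1(\,\cdot\,,\QQ_\ell)$. So the classes $p_i^*\xi-p_j^*\xi$ span $\lambda^*H^1(A^{r-1})$. The cohomology of $A^{r-1}$ is generated in degree one, so (D) says that $\lambda^*$ is nonzero in degree $2rn$.

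If $\dim\lambda(X^r)<rn$, then $H^{2rn}(\lambda(X^r))=0$ and this fails. If $\dim\lambda(X^r)=rn$, then $\lambda^*H^{rn}$ has positive degree for $H$ ample, and it holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
By the K\"unneth formula, (D) depends only on the graded ring $H^*(X,\QQ_\ell)$. Over $\CC$ this ring is $H^*(X,\QQ)\otimes\QQ_\ell$. In a smooth proper family its isomorphism class is locally constant wherever $\ell$ is invertible, by smooth and proper base change. Such a prime $\ell$ exists near every point of the base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
If $f$ exists, put $\pi=f\delta\colon X\to W=f(\Delta)$. By Proposition~\ref{prop:rigid}, the map $(\pi^r,\lambda)$ is generically finite. Conversely, if $\pi\colon X\to W$ is surjective with $W$ projective of dimension $m$, and $(\pi^r,\lambda)$ is generically finite, then the Stein factorisation of the latter is a suitable $f$. It remains to show that generic finiteness of $(\pi^r,\lambda)$ is equivalent to \eqref{eq:partial}.

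Neither condition changes if $\pi$ is replaced by its Stein factorisation. As $X$ is normal, there is then a dense open set $W_0\subset W$ over which $\pi$ is flat with irreducible fibres $X_w$. For $H$ ample on $A^{r-1}$, the number
\[
(\lambda^*H)^{r(n-m)}\cdot(X_{w_1}\times\dots\times X_{w_r})
\]
is independent of $(w_i)\in W_0^r$. It is positive if and only if $(\pi^r,\lambda)$ is generically finite. Take all $w_i$ equal to an arbitrary $w\in W_0$. By Lemma~\ref{lem:dim} with $V=\alpha(X_w)$, the number is positive if and only if
\[
(r-1)\dim B\ge r\bigl(n-m-\dim\alpha_B(X_w)\bigr)\qquad\text{for all }B.
\]
Now $\alpha_B(X_w)$ is the fibre of $(\pi,\alpha_B)(X)\to W$ over $w$. Its dimension is at least $\dim(\pi,\alpha_B)(X)-m$, and for each $B$ equality holds for some $w\in W_0$. This gives the equivalence with \eqref{eq:partial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
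(1) Let $f$ be the map and let $\eta$ be the pullback of a K\"ahler form. It is closed and semipositive, and $\delta^*\eta=0$. By the K\"unneth formula, $[\eta]=\sum p_i^*\eta_i+\zeta$, where $\eta_i\in H^2(X,\RR)$ and $\zeta$ is a sum of products of classes pulled back from $H^1(X,\RR)$.

Let $u=(u_1,\dots,u_r)\colon C\to X^r$ be contracted by $\lambda$. The maps $\alpha u_i$ differ by translations, so all $u_i$ induce the same map on $H^1$. Hence $(u_{\tau(1)},\dots,u_{\tau(r)})^*\zeta$ does not depend on $\tau$. The integrals of $\eta$ therefore have the additive form \eqref{eq:additive}, and so they satisfy \eqref{eq:exchange}. Semipositivity gives $\int_Cu^*\eta=0$, so $fu$ is constant. Thus $f$ is constant on the fibres of $\lambda_\St$ and factors through it. If $f$ is generically finite, (B) follows.

(2) Let $f\colon X\times X\to Y$ be an analytic contraction with $f(\Delta)=y$. Let $E=\PP(\Omega^1_X)$ be the exceptional divisor of the blow-up of $\Delta$. Any nonzero rational function $\bar h$ on $E$ is the restriction of a rational function $h$ on the blow-up which has order zero along $E$. Since $f$ is bimeromorphic, $h$ is meromorphic on $Y$, and near $y$ it is a quotient of holomorphic functions vanishing at $y$. Their pullbacks are holomorphic near $\Delta$ and vanish along it to the same order $e\ge1$. The two leading terms are global sections of $\mathrm{Sym}^e\Omega^1_X$ with ratio $\bar h$. So every rational function on $E$ is a ratio of sections of some $\OO_E(e)$, and $\OO_E(1)$ is big.

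(3) This is shown by Examples~\ref{ex:fake}, \ref{ex:beauville} and~\ref{ex:hilbert}.
\end{proof}

\end{document}
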